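# Positive mass and sharp Penrose inequalities for the Gauss–Bonnet–Chern mass, and a counterexample to the general conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang and Wu proved that the Gauss–Bonnet–Chern mass $m_k$ of a conformally flat manifold with $L_1,\dots,L_k\ge0$ is nonnegative, and obtained a non-sharp Penrose inequality. We prove that $m_2\ge0$ on every asymptotically flat manifold with square-integrable Weyl tensor. For conformally flat metrics with Schwarzschild decay, we prove the positive mass theorem for all $k$ assuming only $L_k\ge0$. Under weaker hypotheses than theirs, we prove the sharp Penrose inequality for all $k\ge2$. Finally, we disprove their general positive mass conjecture with a metric on $\mathbb R^6$ that has $L_1>0$, $L_2>0$ and $m_2<0$.

## 1. Introduction

Throughout, $2\le k<n/2$, $r=|x|$, $\omega=|\mathbb S^{n-1}|$, and
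$$\gamma=\frac{n-2k}{k}.$$
We write $R,A,W$ for the scalar curvature, Schouten tensor and Weyl tensor, and $L_k$ for the $k$-th Gauss–Bonnet curvature. Thus $L_1=R$ and
$$L_2=|W|^2+c_n\sigma_2(A),\qquad c_n=8(n-2)(n-3).$$
If $W=0$, then $L_j$ is a positive multiple of $\sigma_j(A)$ for $j\le k$.

A complete connected one-ended manifold is *AF* if $L_k$ is integrable and $g-\delta=O_2(r^{-\tau})$ in a chart at infinity, for some $\tau>\frac{n-2k}{k+1}$. Its Gauss–Bonnet–Chern mass [2] is
$$m_k=\frac{(n-2k)!}{2^{k-1}(n-1)!\,\omega}\lim_{\rho\to\infty}\int_{\partial B_\rho}P_{(k)}^{ijlm}\,\partial_mg_{jl}\,\nu_i .$$
Here $P_{(k)}$ is the divergence-free curvature tensor of [2], with $L_k=P_{(k)}^{ijlm}R_{ijlm}$.

An AF manifold is *CF* if it is $(\mathbb R^n\setminus\Omega,e^{-2u}\delta)$, where $u=O_2(r^{-\tau})$ and $\Omega$ is a smooth bounded open set, possibly empty. The model is the Schwarzschild exterior
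$$g=(1+br^{-\gamma})^{4/\gamma}\delta,\qquad r\ge b^{1/\gamma},\qquad m_k=(2b)^k .$$

### Previous results

Ge, Wang and Wu [2] conjectured that $L_2\ge0$ implies $m_2\ge0$. See [4, Conjectures 3 and 4] and [5, Conjecture 2.5] for general $k$ and for the corresponding Penrose conjecture. Positive results are known for classes of Euclidean graphs [2, 4].

For CF manifolds without boundary, [1] proves $m_k\ge0$, with rigidity, if $L_j\ge0$ for **all** $j\le k$. It proves the same if $k$ is even and $(-1)^jL_j\ge0$ for all $j\le k$.

Suppose that $L_j\ge0$ for $j\le k$, that $\Omega$ is convex, that $\Sigma=\partial\Omega$ is minimal, and that $u|_\Sigma$ is constant. Then [1] also proves
$$m_k\ge\Big(\frac{|\Sigma|}{\omega}\Big)^{\frac{n-2k}{n-1}},\qquad m_k\ge\Big(\frac{\int_\Sigma R_\Sigma}{(n-1)(n-2)\omega}\Big)^{\frac{n-2k}{n-3}}.\tag{1.1}$$
The right sides are Euclidean quantities, and the authors note that their Penrose inequality is not optimal.

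Li and Nguyen [3, Theorem 4.1] announced a related positivity theorem for conformally flat ends. Wang and Wei [6] recently obtained analogues of [1] for half-spaces. Both results assume conformal flatness and all the conditions $L_1,\dots,L_k\ge0$.

### New results

**Theorem A.** *Let $k=2$ and let $(M^n,g)$ be AF.*

*(a) If $W\in L^2$, then $m_2\ge0$. In particular, $m_2\ge0$ whenever $\sigma_2(A)\ge0$, and on every CF manifold regardless of the sign of its curvature.*

*(b) Suppose $\partial M=\emptyset$, $\sigma_2(A)\ge0$ and $m_2=0$. If either $R\ge0$ or $M$ is CF, then $M$ is Euclidean space.*

For $k=2$ this contains both positive mass theorems of [1]. The inequality needs neither conformal flatness nor a sign on $R$.

**Theorem B.** *Let $(\mathbb R^n,e^{-2u}\delta)$ be CF, with $u$ in the weighted Hölder space $C^{2,\alpha}_{-\gamma}$ for some $\alpha\in(0,1)$. If $L_k\ge0$, then $m_k\ge0$, with equality only for $u\equiv0$.*

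Let $\mathcal A_g$ and $\mathcal A_\delta$ be the infima of the $g$-areas and of the Euclidean areas of hypersurfaces enclosing $\Omega$. Thus $\mathcal A_g=|\Sigma|_g$ if $\Sigma$ is outer-minimizing.

**Theorem C.** *Let $M=\mathbb R^n\setminus\Omega$ be CF, with $L_1,\dots,L_k\ge0$ and nonempty minimal boundary $\Sigma$. Suppose that each component of $\Sigma$ either is totally geodesic or lies in a level set of $u$. Then*
$$m_k\ge\frac1{2^k}\Big(\frac{\mathcal A_g}{\omega}\Big)^{\frac{n-2k}{n-1}},\qquad m_k\ge2^k\Big(\frac{\mathcal A_\delta}{\omega}\Big)^{\frac{n-2k}{n-1}}.\tag{1.2}$$
*Both are equalities for the Schwarzschild exterior. If either is an equality, then $M$ contains a Schwarzschild exterior whose horizon encloses $\Omega$, and $M$ equals that exterior if $\Sigma$ is outermost.*

*Under the hypotheses of (1.1), both right sides in (1.1) can be multiplied by the sharp factor $2^k$.*

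The first inequality in (1.2) is the conjectured Penrose inequality, with area measured in $g$. No convexity or connectedness of $\Omega$ is assumed.

**Theorem D.** *There is a complete AF metric on $\mathbb R^6$, of order $\tau=1$, with $R>0$, $L_2>0$ and $m_2=-1/80$.*

So the conjecture of [2] is false, even with positive scalar curvature. In particular, $\sigma_2(A)\ge0$ cannot be weakened to $L_2\ge0$ in Theorem A.

We do not settle whether Theorem B holds with slower decay when $k\ge3$, or whether Theorem C holds for arbitrary minimal boundaries.

## 2. Preliminaries

For a symmetric matrix $B$, let $T_0=I$ and $T_j(B)=\sigma_j(B)I-T_{j-1}(B)B$. For a unit vector $e$,
$$\operatorname{tr}T_j=(n-j)\sigma_j,\qquad T_j:B=(j+1)\sigma_{j+1},\qquad T_j(e,e)=\sigma_j(B|_{e^\perp}).$$
The tensors $T_j(D^2v)$ are divergence-free in $\mathbb R^n$. The tensor $T_1(A)$ is divergence-free for every metric, and $T_j(A)$ is divergence-free for conformally flat metrics [10].

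Let $\Gamma_k=\{\sigma_1,\dots,\sigma_k\ge0\}$, with interior $\Gamma_k^+$. It is a convex cone containing the nonnegative matrices. Gårding's inequality [9] gives:

**(G)** If $B,C\in\Gamma_k$, all coefficients of $t\mapsto\sigma_k(C+tB)$ are nonnegative.

In particular, $T_{k-1}\ge0$ on $\Gamma_k$. Put
$$N_e=I-\frac nk\,e\otimes e,\qquad q=\frac{n-1}{\gamma+1},\qquad p=\frac{n-2}{\gamma+1}\ge2 .$$
Since $\sigma_j(N_e)=\binom nj(1-j/k)$, we have $N_e\in\Gamma_k$ and $\sigma_k(N_e)=0$. The matrix $T_{k-1}(N_e)$ is a positive multiple of $I+(q-1)e\otimes e$. Also $D^2(-r^{-\gamma})=\gamma r^{-n/k}N_{x/r}$.

**Lemma 1.** *For $B\in\Gamma_k$ and every unit vector $e$,*
$$0\le T_{k-1}(B)(e,e)\le\tfrac kn\operatorname{tr}T_{k-1}(B),\tag{2.1}$$
$$\operatorname{tr}B+(q-1)B(e,e)\ge0,\tag{2.2}$$
$$(p-2)\,T_2(B)(e,e)\le p\,\sigma_2(B).\tag{2.3}$$

*Proof.* We have $\sigma_k(N_e+tB)=\sigma_k(I+tB)-\frac nk\sigma_{k-1}((I+tB)|_{e^\perp})$. The coefficient of $t^j$ is
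$$\binom{n-j}{k-j}\Big[\sigma_j(B)-\frac{n(k-j)}{k(n-j)}T_j(B)(e,e)\Big].$$
Apply (G) with $j=k-1$, $j=1$ and $j=2$. ∎

The next lemma follows the pattern of the monotonicity formula for stationary varifolds.

**Lemma 2.** *Let $g=\delta+O_2(r^{-\tau})$ on $\{r>r_0\}$, with $\tau>0$ and $\nabla_g^2(r^2)>0$ there. Let $S\not\equiv0$ be a locally Lipschitz, divergence-free symmetric tensor on this set, with $0\le S\le\frac kn(\operatorname{tr}S)g$. Then there is $c>0$ such that, for all large $\rho$,*
$$\int_{\partial B_\rho}\operatorname{tr}S\ge c\rho^{n/k-1}.$$

*Proof.* Work in the metric $g$. Let $X=r\nabla r$ and $J(\rho)=\int_{\partial B_\rho}S(X,\nu)\ge0$. Then
$$J'(\rho)=\int_{\partial B_\rho}\frac{S:\nabla X}{|\nabla r|}\ge0,$$
and $J$ is eventually positive. Since $\nabla X=I+O(r^{-\tau})$ and $|\nabla r|=1+O(r^{-\tau})$, for large $\rho$ we have
$$J'\ge(1-C\rho^{-\tau})\int_{\partial B_\rho}\operatorname{tr}S\ge(1-C'\rho^{-\tau})\frac nk\frac J\rho .$$
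Integration gives $J\ge c\rho^{n/k}$. The second inequality then gives the claim. ∎

We also use an elementary localization fact:

**(L)** If $G$ is open and $F\in C^1$ vanishes on $\partial G$, then $\chi_GF$ is locally Lipschitz and $D(\chi_GF)=\chi_GDF$ almost everywhere.

This holds because the derivative of a Lipschitz function vanishes almost everywhere on its zero set.

Finally, for $g=e^{-2u}\delta$ we have $A=D^2u+du\otimes du-\frac12|\nabla u|^2I$. By [1, §3],
$$m_k=\mathcal F(u),\qquad \mathcal F(v):=\frac1{\binom{n-1}{k-1}\omega}\lim_{\rho\to\infty}\int_{\partial B_\rho}T_{k-1}(D^2v)(\nabla v,\nu).\tag{2.4}$$
The field $T_{k-1}(D^2v)\nabla v$ has divergence $k\sigma_k(D^2v)$. Also $\mathcal F(-br^{-\gamma})=(\gamma b)^k$.

## 3. Proof of Theorem A

Let $h=O_2(r^{-\tau})$ be a smooth symmetric tensor on $\mathbb R^n$. A dot denotes linearization at $\delta$ in the direction $h$. The quadratic part of $L_2(\delta+h)$ is
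$$Q(h)=|\dot W|^2+c_n\sigma_2(\dot A)=2\partial_i\big(\dot P_{(2)}^{ijlm}\partial_mh_{jl}\big),$$
where the last identity uses that $\dot P_{(2)}$ is divergence-free (compare [2, §3]). Recall that $3\tau+4>n$. Hence, if $g=\delta+h+O_2(r^{-2\tau})$ near infinity,
$$m_2=\frac1{4(n-1)(n-2)(n-3)\omega}\int_{\mathbb R^n}Q(h).\tag{3.1}$$
The integral converges absolutely because $Q(h)=L_2+O(r^{-3\tau-4})$.

### Proof of (a)

We may assume $\tau<n-4$. Choose $h$ equal to $g-\delta$ near infinity. Since $W=\dot W+O(r^{-2\tau-2})$, we have $\dot W\in L^2$.

Let $f$ be the Newtonian potential with $\Delta f=\operatorname{tr}\dot A$. Then $\nabla f=O(r^{-\tau-1})$, and $D^2f=O(r^{-\tau-2})$ in quadratic mean on dyadic annuli. Put $E=\dot A-D^2f$. The linearized Bianchi identities give
$$\operatorname{tr}E=0,\qquad\operatorname{div}E=0,\qquad \partial_l\partial_m\dot W_{iljm}=(n-3)\big(\Delta\dot A-D^2\operatorname{tr}\dot A\big)_{ij}=(n-3)\Delta E_{ij}.$$
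It follows that $E\in L^2$, with Fourier transform
$$(n-3)\widehat E_{ij}=\widehat{\dot W}_{iljm}\,\xi_l\xi_m/|\xi|^2 .$$
Indeed, $E$ differs from the $L^2$ tensor so defined by a harmonic tensor whose averages over large balls tend to zero.

For an algebraic Weyl tensor $W$, put $V_{ij}=W_{1i1j}$. The components with two indices equal to $1$ contribute $4|V|^2$ to $|W|^2$. The restriction of $W$ to $e_1^\perp$ has trace-free Ricci contraction $-V$, so it contributes at least $\frac4{n-3}|V|^2$. Hence $|W|^2\ge\frac{4(n-2)}{n-3}|V|^2$. Taking $e_1=\xi/|\xi|$, Plancherel's theorem yields
$$\int|\dot W|^2\ge\frac{c_n}2\int|E|^2 .$$

Now $\sigma_2(\dot A)=F-\frac12|E|^2$, where $F=\sigma_2(D^2f)-E:D^2f$. So $F\in L^1$, and (3.1) gives
$$m_2\ge\frac2{(n-1)\omega}\int F .$$

Put $a=n-4$, $\eta=(1+r^2/\rho^2)^{-a/2}$ and $\theta=\eta/(\rho^2+r^2)$. Then $\nabla\eta=-a\theta x$, and
$$D^2\eta-(\Delta\eta)I=a\theta\Big[(n-1)I-(n-2)\frac{r^2I-x\otimes x}{\rho^2+r^2}\Big]\ge a\theta I .$$
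We integrate by parts, using $\operatorname{div}E=0$ and the identity $2\sigma_2(D^2f)=\partial_i\partial_j(f_if_j)-\Delta|\nabla f|^2$. The boundary terms vanish by the decay above, and we obtain
$$\int\eta F\ \ge\ \frac a2\int\theta|\nabla f|^2-a\int\theta E(x,\nabla f)\ \ge\ \frac a4\int\theta|\nabla f|^2-a\int\theta r^2|E|^2 .$$
As $\rho\to\infty$, we have $\eta\to1$ and $\theta r^2\to0$ pointwise, and both lie in $[0,1]$. By dominated convergence there is $c=c(n)>0$ such that
$$m_2\ge c\,\limsup_{\rho\to\infty}\rho^{-2}\int_{B_\rho}|\nabla f|^2\ge0.\tag{3.2}$$
If $\sigma_2(A)\ge0$, then $|W|^2\le L_2$ is integrable. This proves (a). ∎

### Proof of (b) when $R\ge0$

Here $A\in\Gamma_2$. Take a nonnegative cutoff $\zeta$ that equals $1$ on $\{\rho\le r\le2\rho\}$, is supported in $\{\rho/2<r<3\rho\}$, and has $|\nabla\zeta|\le C/\rho$. By (3.2),
$$\int\zeta\Delta f=-\int\nabla\zeta\cdot\nabla f=o(\rho^{n/2}).$$
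We have $\sigma_1(A)=\Delta f+O(r^{-2\tau-2})$ and $2\tau+2>n/2$. Therefore $\int_{\rho<r<2\rho}\sigma_1(A)=o(\rho^{n/2})$.

By (2.1) and Lemma 2, $T_1(A)$ vanishes outside a compact set, so the end is Ricci-flat. In harmonic coordinates its decay order exceeds $(n-2)/2$ [11, §3]. Its ADM mass is then a constant multiple of the limiting flux of the Einstein tensor [12], and so it is zero.

The classical positive mass theorem states that a complete asymptotically flat manifold with $R\ge0$ and zero ADM mass is Euclidean ([13]; see [14] for all dimensions). This is our only use of that theorem. ∎

### Proof of (b) when $M$ is CF

By [1, Theorem 1.1], it suffices to show that $m_2>0$ if $\sigma_1(A)<0$ somewhere.

Since $\sigma_2\ge0$, we have $|A|\le|\sigma_1|$. So $A=0$ wherever $\sigma_1=0$. Call a component of $\{\sigma_1\ne0\}$ positive or negative according to the sign of $\sigma_1$.

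Let $Y=e^{-u}T_1(A)\nabla_gu$. From $\nabla_g^2u=A+du\otimes du-\frac12|du|_g^2\,g$ and (2.4), we get
$$\operatorname{div}_gY=e^{-u}\Big(2\sigma_2-\frac{n-1}2\sigma_1|du|_g^2\Big),\qquad (n-1)\omega\,m_2=\int\operatorname{div}_gY\,dv_g .$$
The integral converges absolutely. By (L), every bounded component contributes zero. Every negative component contributes a positive amount, since $du$ cannot vanish identically on it. In particular, negative components are unbounded.

Fix a negative component $G'$. It remains to exclude an unbounded positive component $G$.

Put $w=e^u$, $\psi=|\nabla w|^2/(2w)$ and $B=wA$. Then
$$B=D^2w-\psi I,\qquad\nabla\psi=B\nabla u .$$
By (L), the form $\chi_G\,d\psi$ is closed. It therefore has a primitive $\psi_G=O(r^{-2\tau-2})$. Since $G$ and $G'$ are connected and unbounded, $\psi_G=\psi$ on $\overline G$ and $\psi_G=0$ on $G'$. Moreover, $\psi_G$ is constant on segments disjoint from $G$. Joining any point to a nearest point of $\overline G$ shows that $\psi_G\ge0$ everywhere.

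Set $C=\chi_GB+\psi_GI$. By (L), $\partial_lC_{ij}=\chi_Gw_{ijl}$, which is totally symmetric. Integrating twice gives $C=D^2\phi$, where $\phi\in C^2$ and $\phi,\nabla\phi\to0$ at infinity.

We have $\Delta\phi\ge0$, with strict inequality on $G$. So $\phi<0$ everywhere by the strong maximum principle. But $D^2\phi=0$ on the unbounded connected set $G'$, which forces $\phi=0$ there. This is a contradiction. ∎

## 4. Proof of Theorem B

Assume $u\not\equiv0$. We show that $m_k>0$.

**Step 1: if $k$ is odd, then $u\le0$.** Otherwise, for small $\epsilon>0$, the function $e^u+\epsilon r^2$ has an interior maximum in a large ball. At that point $e^uA\le D^2e^u<0$, so $\sigma_k(A)<0$. This contradicts $L_k\ge0$.

**Step 2: $A$ is not $o(r^{-n/k})$.** Choose $r_0>0$ such that $r|\nabla u|<1/3$ and $u\not\equiv0$ on $\{r>r_0\}$. If $u$ has compact support, take $r_0$ slightly below the maximum of $r$ on the support. On $\{r>r_0\}$ we then have $\nabla_g^2(r^2)>0$.

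Choose a sign $s=\pm1$ such that $su<0$ somewhere in this region. By Step 1, $s^k=1$, so $\sigma_k(sA)\ge0$.

The locally Lipschitz function $\mu(\rho)=\min_{\partial B_\rho}su$ is negative for some $\rho>r_0$ and tends to zero. Hence $\mu'(\rho)>0$ for some $\rho>r_0$. At a minimum point on that sphere, $s\nabla u=\mu'\nu$. On the tangent space there,
$$sA\ge\big(\mu'/\rho-\tfrac12\mu'^2\big)I>0 .$$
So $sA$ has $n-1$ positive eigenvalues $\lambda'$ at this point. If $\lambda_n$ is the remaining eigenvalue, then
$$\sigma_j(sA)=\sigma_{j-1}(\lambda')\Big(\lambda_n+\frac{\sigma_j(\lambda')}{\sigma_{j-1}(\lambda')}\Big).$$
The quotient strictly decreases in $j$, by Newton's inequalities. Thus $\sigma_k(sA)\ge0$ implies $sA\in\Gamma_{k-1}^+$.

The open set $G=\{sA\in\Gamma^+_{k-1}\}$ therefore meets $\{r>r_0\}$. On $\overline G$ we have $sA\in\Gamma_k$. On $\partial G$ we have $\sigma_{k-1}(sA)=0$, so $T_{k-1}(sA)=0$ there by (2.1).

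By (L), the tensor $S=\chi_GT_{k-1}(sA)$ satisfies the hypotheses of Lemma 2. Hence $\int_{\partial B_\rho}|A|^{k-1}\ge c\rho^{n/k-1}$ for large $\rho$, which proves the claim.

**Step 3: blow-down.** As $\lambda\to\infty$, the functions $u_\lambda(x)=\lambda^\gamma u(\lambda x)$ are precompact in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$. Let $c_0=\limsup_{x\to\infty}r^\gamma|u|$. If $c_0=0$, then $u_\lambda\to0$ in $C^2_{\rm loc}$, contrary to Step 2. So $c_0>0$.

Choose points realizing this upper limit, and let $\lambda_i$ be their norms. Along a subsequence there is a sign $s$, with $s^k=1$, such that
$$su_{\lambda_i}\to v\ge\phi:=-c_0r^{-\gamma},$$
and $v=\phi$ at some point. The function $\sigma_k(D^2u)$ is integrable, and the rescaling preserves its $L^1$ norm. Hence $\sigma_k(D^2v)=0$ away from the origin.

At a contact point, $D^2v\ge D^2\phi$. By (G),
$$0=\sigma_k(D^2v)\ge T_{k-1}(D^2\phi):(D^2v-D^2\phi).$$
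Since $T_{k-1}(D^2\phi)>0$, the two Hessians agree at that point. Nearby, the identity $\sigma_k(D^2v)-\sigma_k(D^2\phi)=0$ is therefore a linear, uniformly elliptic equation for $v-\phi$.

By the strong maximum principle the contact set is open. Thus $v=\phi$, and (2.4) gives $m_k=(\gamma c_0)^k>0$. ∎

## 5. A sharp area estimate

Level sets of the conformal factor were used by Bray and Iga [15] for $k=1$. Level-set monotonicity for the $k$-Hessian equation appears in [16]. The point here is that, for $k\ge2$, the level sets are outward minimizing and their areas can be bounded sharply.

We use the following Minkowski inequality. If $D\subset\mathbb R^n$ is smooth, bounded and outward minimizing, and $|\partial D|=\omega\rho^{n-1}$, then
$$\int_{\partial D}H\ge(n-1)\omega\rho^{n-2}.\tag{5.1}$$
This is due to Huisken (see [8]) and, in this generality, to Agostiniani, Fogagnolo and Mazzieri [7, Corollary 1.3].

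**Proposition 3.** *Let $M=\mathbb R^n\setminus\Omega$ be connected, with $\Omega\neq\emptyset$. Let $v\in C^\infty(M)$ satisfy*
$$D^2v\in\Gamma_k,\qquad v\le-1\ \text{on }\partial\Omega,\qquad v\to0\ \text{at infinity},\qquad\mathcal F(v)<\infty .$$
*Then $\mathcal F(v)=(\gamma b)^k$ for some $b>0$. For every regular value $-t\in(-1,0)$, the level set $\Sigma_t=\{v=-t\}$ satisfies*
$$|\Sigma_t|\le\omega\,(b/t)^{(n-1)/\gamma}.$$
*If $|\Sigma_t|\to\omega b^{(n-1)/\gamma}$ as $t\uparrow1$ through regular levels, then after a translation $\Omega\subset B_{b^{1/\gamma}}$ and $v=-br^{-\gamma}$ outside this ball.*

*Proof.* Place the origin in $\Omega$.

**Step 1: asymptotics.** Let $\mathcal L=\Delta+(q-1)\partial_r^2$. Then $\mathcal Lr^{-\gamma}=0$, and $\mathcal Lv\ge0$ by (2.2). In particular $v<0$.

For large $\rho$, put $\mu(\rho)=\rho^\gamma\min_{\partial B_\rho}(-v)$. The maximum principle gives $v\le-\mu(\rho)r^{-\gamma}$ for $r\ge\rho$. So $\mu$ is nondecreasing, with limit
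$$\beta=\liminf_{x\to\infty}r^\gamma(-v)>0 .$$

Let $0<\mu_0<\mu(\rho)$ and let $\epsilon>0$ be small. A regularized maximum of $v+\epsilon$ and $-\mu_0r^{-\gamma}$ has Hessian in $\Gamma_k$ on $\{r\ge\rho\}$. It equals the second function near $\partial B_\rho$ and the first near infinity. The divergence theorem gives $(\gamma\mu_0)^k\le\mathcal F(v)$. Thus $b>0$ and $\beta\le b$.

Put $v_\lambda(x)=\lambda^\gamma v(\lambda x)$. The function $-v_\lambda-\mu(\rho)r^{-\gamma}$ is a nonnegative $\mathcal L$-supersolution on $\{r>\rho/\lambda\}$. Its minimum on the unit sphere is at most $\beta-\mu(\rho)$. By the weak Harnack inequality [17, Theorem 8.18], its $L^1$ norm on a fixed annulus is at most $C(\beta-\mu(\rho))$ for large $\lambda$. Since $\rho$ is arbitrary,
$$v_\lambda\to-\beta r^{-\gamma}\quad\text{in }L^1_{\rm loc}(\mathbb R^n\setminus\{0\}).\tag{5.2}$$

**Step 2: the level sets are outward minimizing.** Let $-t$ be a regular value and $D_t=\Omega\cup\{v<-t\}$. Since $T_1\ge0$ on $\Gamma_2$,
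$$\operatorname{div}\frac{\nabla v}{\sqrt{\epsilon+|\nabla v|^2}}=\frac{\epsilon\Delta v+T_1(D^2v)(\nabla v,\nabla v)}{(\epsilon+|\nabla v|^2)^{3/2}}\ge0 .\tag{5.3}$$
Integrate over $D\setminus D_t$, for a bounded competitor $D\supset D_t$, and let $\epsilon\to0$. This gives $|\partial D|\ge|\Sigma_t|$. Note also that $H=T_1(D^2v)(\nu,\nu)/|\nabla v|\ge0$ on $\Sigma_t$.

**Step 3: a flux bound.** We claim that
$$\int_{\Sigma_t}H|\nabla v|^p\le(n-1)\omega(\gamma b)^p.\tag{5.4}$$

If $D^2w\in\Gamma_k$, the field $X[w]=|\nabla w|^{p-2}T_1(D^2w)\nabla w$ has nonnegative distributional divergence. To see this, replace $|\nabla w|^{p-2}$ by $(\epsilon+|\nabla w|^2)^{(p-2)/2}$. The divergence is then this factor times
$$2\sigma_2+\theta(p-2)\big(\sigma_2-T_2(e,e)\big),\qquad \theta=\frac{|\nabla w|^2}{\epsilon+|\nabla w|^2},\quad e=\frac{\nabla w}{|\nabla w|}.$$
This expression is affine in $\theta$. It is nonnegative at $\theta=0$, and at $\theta=1$ by (2.3).

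Let $v^j$ be the average of the functions $x\mapsto v(Gx)$ against a smooth, compactly supported probability density on $\mathbb R_+\times SO(n)$. Let the supports shrink to the identity as $j\to\infty$. For large $j$, the function $v^j$ is defined outside $D_t$ and has Hessian in $\Gamma_k$. Also $v^j\to v$ smoothly near $\Sigma_t$.

The group acts transitively on $\mathbb R^n\setminus\{0\}$, so the averaging operator has a smooth kernel there. It also commutes with dilations. For fixed $j$, (5.2) therefore improves to
$$(v^j)_\lambda\to-\beta_jr^{-\gamma}\quad\text{in }C^2_{\rm loc}(\mathbb R^n\setminus\{0\}),$$
where $\beta_j\to\beta$. Since $p(\gamma+1)=n-2$, the flux of $X[v^j]$ at infinity is $(n-1)\omega(\gamma\beta_j)^p$. This bounds its flux through $\Sigma_t$. Letting $j\to\infty$ proves (5.4).

**Step 4: the estimate.** Write $|\Sigma_t|=\omega\rho(t)^{n-1}$. The regular values form an open set of full measure, and $\rho$ is nonincreasing on it by Step 2. By Hölder's inequality, (5.1) and (5.4),
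$$-\frac d{dt}|\Sigma_t|=\int_{\Sigma_t}\frac H{|\nabla v|}\ge\frac{\big(\int_{\Sigma_t} H\big)^{1+1/p}}{\big(\int_{\Sigma_t} H|\nabla v|^p\big)^{1/p}}\ge(n-1)\omega\,\frac{\rho^{\,n-1+\gamma}}{\gamma b}.\tag{5.5}$$
This says $(\rho^{-\gamma})'\ge1/b$. Since $\rho^{-\gamma}$ is positive and nondecreasing, the function $\rho^{-\gamma}-t/b$ is nondecreasing and nonnegative. This is the asserted estimate.

**Step 5: equality.** Under the equality hypothesis, $\rho^{-\gamma}=t/b$ at all regular levels. Then (5.5) forces equality in (5.1) for $\Sigma_t$.

Near a point where $H>0$, both terms in the numerator of (5.3) are positive. Small perturbations of $v$ supported there keep $D_t$ outward minimizing. Taking the first variation of (5.1) gives
$$H^2-|\mathrm{II}|^2=\tfrac{n-2}{n-1}\,\overline H H\quad\text{on }\{H>0\},$$
where $\overline H>0$ is the mean of $H$. The left side is at most $\frac{n-2}{n-1}H^2$, so $H\ge\overline H$ on this set.

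Every component of $\Sigma_t$ meets $\{H>0\}$. By continuity, $H\ge\overline H$ everywhere. Hence $H\equiv\overline H$ and $\Sigma_t$ is umbilic. It is thus a union of congruent spheres, and equality in (5.1) forces it to be a single sphere.

Move the origin to its center, which does not change $\beta$. Outside the sphere, $z=-v-br^{-\gamma}$ is a nonnegative $\mathcal L$-supersolution. If $z\not\equiv0$, then $z>0$ outside the sphere, and comparison gives $z\ge\epsilon r^{-\gamma}$ near infinity. This contradicts $\beta\le b$. So $z\equiv0$, and we finish by letting $t\uparrow1$. ∎

## 6. Proof of Theorem C

Write $g=U^{4/\gamma}\delta$, so that $U=e^{-\gamma u/2}$. If $e$ is a unit vector parallel to $\nabla u$, then
$$-D^2U=\frac\gamma2U\Big(A+\frac12|\nabla u|^2N_e\Big)\in\Gamma_k .$$
Let $H$ be the Euclidean mean curvature of $\Sigma$, with $\nu$ pointing into $M$. Minimality means
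$$\partial_\nu U=-\frac\gamma2\,\frac H{n-1}\,U .\tag{6.1}$$

**Lemma 4.** *$U\ge2$ on $\Sigma$.*

*Proof.* Let $c=\min_\Sigma U$, attained on a component $\Sigma_0$. A totally geodesic component is umbilic in $\mathbb R^n$, hence a round sphere. So either $U$ or $H$ is constant on $\Sigma_0$. In both cases there is $x_0\in\Sigma_0$ with
$$U(x_0)=c,\qquad H(x_0)=\max_{\Sigma_0}H=:(n-1)H_0>0 .$$
By (6.1), $U$ takes values below $c$. Since $U$ is superharmonic and tends to $1$, it follows that $c>1$.

Let $d$ be the Euclidean distance to $\Sigma_0$. For $H_1>H_0$, put
$$f(d)=1+(c-1)(1+H_1d)^{-\gamma}.$$
We claim that $U\ge f(d)$ on $M$. The difference is nonnegative on $\Sigma$ and tends to zero at infinity.

Suppose the difference has a negative minimum $-\epsilon$ at an interior point $x$. Then $\psi=f^{-1}(U+\epsilon)$ is smooth near $x$ and touches $d$ from below there. Comparison with the distance to a nearest point of $\Sigma_0$ shows that $e=\nabla\psi(x)$ is a unit vector and that $\psi_{ee}\le0$.

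The Laplacian comparison for the distance to a hypersurface, valid in the barrier sense, gives $\Delta\psi\le(n-1)H_0/(1+H_0d)$ at $x$. Since $f'<0$ and $q(\gamma+1)=n-1$, at $x$ we obtain
$$\Delta U+(q-1)U_{ee}\ge(n-1)|f'|\Big(\frac{H_1}{1+H_1d}-\frac{H_0}{1+H_0d}\Big)>0 .$$
This contradicts (2.2) for $-D^2U$, and proves the claim.

Differentiate the inequality $U\ge f(d)$ at $x_0$ and let $H_1\downarrow H_0$. With (6.1) we get $\frac\gamma2cH_0\le\gamma(c-1)H_0$. Hence $c\ge2$. ∎

Proposition 3 now applies to $v=1-U$. We have $v=\frac\gamma2u+O_2(r^{-2\tau})$, so $\mathcal F(v)=(\gamma/2)^km_k$. That is, $m_k=(2b)^k$.

Each regular level $\Sigma_t$ with $0<t<1$ encloses $\Omega$, and $U=1+t$ on it. Therefore
$$\mathcal A_\delta\le|\Sigma_t|\le\omega\Big(\frac bt\Big)^{\frac{n-1}\gamma},\qquad \mathcal A_g\le|\Sigma_t|_g\le\omega\Big(\frac{b(1+t)^2}t\Big)^{\frac{n-1}\gamma}.$$
Letting $t\uparrow1$ proves (1.2).

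Equality in either inequality gives the equality hypothesis of Proposition 3. Then $U=1+br^{-\gamma}$ outside a ball of radius $b^{1/\gamma}$ containing $\Omega$. The boundary of this ball is minimal, so it equals $\Sigma$ if $\Sigma$ is outermost.

Finally, let $\Omega$ be convex and $u|_\Sigma$ constant. By (6.1) and Lemma 4, $\partial_\nu v\ge\gamma H/(n-1)$. The flux of $T_{k-1}(D^2v)\nabla v$ through $\Sigma$ is $\int_\Sigma\sigma_{k-1}(\mathrm{II})(\partial_\nu v)^k$, and it is at most the flux at infinity. Hence
$$m_k\ge2^k\cdot\frac1{\binom{n-1}{k-1}\omega}\int_\Sigma\sigma_{k-1}(\mathrm{II})\Big(\frac H{n-1}\Big)^k .$$
By the Maclaurin and Alexandrov–Fenchel inequalities, the factor multiplying $2^k$ dominates both right sides of (1.1), as shown in [1, §4]. All these inequalities are equalities for the Schwarzschild exterior. ∎

## 7. Proof of Theorem D

Write the unit round metric on $\mathbb S^5$ as $\eta^2+g_{FS}$. Here $\eta$ is the Hopf connection form, and $g_{FS}$ is the Fubini–Study metric on $\mathbb{CP}^2$ with holomorphic sectional curvature $4$. Consider
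$$g=dt^2+r(t)^2\big(s(t)^2\eta^2+g_{FS}\big),\qquad a=rs .$$

**Curvature.** Take an orthonormal frame with $e_0=\partial_t$, $e_1$ vertical, $e_3=Je_2$ and $e_5=Je_4$. Put
$$K_1=-\frac{a''}a,\qquad K_2=-\frac{r''}r,\qquad K_3=\frac{s^2}{r^2}-\frac{a'r'}{ar},$$
$$X=\frac{1-r'^2}{r^2},\qquad Y=\frac{1-s^2}{r^2},\qquad Z=X+Y,\qquad\mu=\frac{s'}r .$$
The O'Neill, Gauss and Codazzi formulas give the following.

- The sectional curvatures involving $e_0$ or $e_1$ are $K_{01}=K_1$, and $K_{0i}=K_2$, $K_{1i}=K_3$ for $i\ge2$.
- We have $K_{23}=K_{45}=X+3Y$. The other four horizontal coordinate planes have curvature $X$.
- The remaining nonzero components have four distinct indices. For the index sets $\{0,1,2,3\}$ and $\{0,1,4,5\}$, the three pairings have absolute values $2|\mu|,|\mu|,|\mu|$. For $\{2,3,4,5\}$ they have absolute values $2|Y|,|Y|,|Y|$.

In such a frame, $L_2$ is $8\sum K_{ij}K_{lm}$, summed over unordered pairs of disjoint index pairs, plus $\sum R_{ijlm}^2$, summed over distinct indices. Hence
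$$\begin{aligned}R/2&=K_1+4K_2+4K_3+6Z,\\ L_2/24&=2Z(K_1+2K_2+2K_3)+4K_2K_3+4\mu^2+Z^2+4Y^2 .\end{aligned}\tag{7.1}$$

**The end.** Let $c=9/2$. On $\{r>1\}$ take
$$g=\frac{dr^2}{(1-1/r)^2}+r^2g_{\mathbb S^5}+c\,r\,\eta^2 .$$
This metric is asymptotically flat of order $1>2/3$. Put $x=1/r$, $y=1-x$ and $\vartheta=cx/(1+cx)$. Then $r'=y$ and $s^2=1+cx$, and
$$r^2K_1=\tfrac14\vartheta^2y^2-xy\big(1-\tfrac\vartheta2\big),\qquad r^2K_2=-xy,\qquad r^2K_3=1+cx-y^2\big(1-\tfrac\vartheta2\big),$$
$$r^2Z=-x(c-2+x),\qquad r^2Y=-cx,\qquad4r^4\mu^2=cx\vartheta y^2 .$$
Substitution in (7.1) gives
$$\frac{r^2R}2=x(15-2c-5x)+\vartheta y\Big(\frac x2+2y\Big)+\frac{\vartheta^2y^2}4>0$$
and
$$\frac{r^4L_2}{24}=x^2(c^2-2c+10x-5x^2)-x\vartheta y(c-2+x^2)-\tfrac12x\vartheta^2y^2(c-2+x).$$
The latter rearranges to
$$\frac{r^7L_2}{24}=\Big[\frac{c(c-2)(c+1)}{1+cx}-\frac{c^2y^2(c-2+x)}{2(1+cx)^2}\Big]+10-5x-\vartheta y .$$
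Since $y^2(c-2+x)\le c-2$, the bracket is positive. The remaining terms sum to at least $4$. Thus $L_2>0$. Also $L_2=O(r^{-7})$, so $L_2$ is integrable at infinity.

**Closing the cylinder.** As $r\downarrow1$ we have $t\to-\infty$, and $g$ converges with all derivatives to the product metric with $r=1$ and $s^2=11/2$. For $r=1$ and constant $s$, (7.1) gives
$$R=4(6-s^2),\qquad L_2=24(s^4-4s^2+8).$$
Both are bounded below by a positive constant for $1\le s^2\le11/2$.

We may therefore cut $g$ off to the product metric far down the cylinder, and then deform $s$ slowly to $1$, keeping $R>0$ and $L_2>0$.

Close the resulting round cylinder with a standard torpedo cap. On the cap, $s=1$, $r''\le0$, $0\le r'<1$ away from the tip, and $r=\sin(t-t_0)$ near the tip. There $Y=\mu=0$, $K_1=K_2\ge0$ and $K_3=Z>0$, so $R>0$ and $L_2>0$. This produces a complete AF metric on $\mathbb R^6$.

**The mass.** For functions $e(r)$ and $f(r)$, the tensor $h=-2f\,dr^2+2e\,r^2\eta^2$ corresponds to first order to $r'=1+f$ and $s=1+e$. With $D=r\,d/dr$, the linear parts of the curvatures are
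$$r^2K_1=-(D^2e+De+Df),\qquad r^2K_2=-Df,\qquad r^2K_3=2e-De-2f,$$
$$r^2Z=-2(e+f),\qquad r^2Y=-2e,\qquad r^2\mu=De .$$
By (7.1),
$$r^5Q(h)=24\,\frac d{dr}\Big[r^2\big(4(e+f)De+2e^2+4ef+10f^2\big)\Big].$$

Choose $e$ and $f$ to vanish near $r=0$, with $e=c/(2r)$ and $f=-1/r$ for large $r$. Then $g=\delta+h+O_2(r^{-2})$, and the bracket equals $10-c^2/2$ for large $r$. Formula (3.1) gives
$$m_2=\frac{24}{240}\Big(10-\frac{c^2}2\Big)=1-\frac{c^2}{20}=-\frac1{80}.\qquad∎$$

## References

1. Y. Ge, G. Wang, J. Wu, *The Gauss–Bonnet–Chern mass of conformally flat manifolds*, Int. Math. Res. Not. (2014); arXiv:1212.3213.
2. Y. Ge, G. Wang, J. Wu, *A new mass for asymptotically flat manifolds*, Adv. Math. 266 (2014), 84–119.
3. Y. Y. Li, L. Nguyen, *A generalized mass involving higher order symmetric function of the curvature tensor*, arXiv:1211.3676.
4. A. de Sousa, F. Girão, *The Gauss–Bonnet–Chern mass of higher codimension graphical manifolds*, arXiv:1509.00456.
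5. A. de Sousa, F. Girão, *Mass from an extrinsic point of view*, arXiv:2403.06782.
6. G. Wang, W. Wei, *A new boundary mass for asymptotically flat half-manifolds*, arXiv:2606.23378.
7. V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Minkowski inequalities via nonlinear potential theory*, Arch. Ration. Mech. Anal. 244 (2022); arXiv:1906.00322.
8. A. Freire, F. Schwartz, *Mass-capacity inequalities for conformally flat manifolds with boundary*, arXiv:1107.1407.
9. L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.
10. J. Viaclovsky, *Conformal geometry, contact geometry, and the calculus of variations*, Duke Math. J. 101 (2000), 283–316.
11. R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986), 661–693.
12. P. Miao, L.-F. Tam, *Evaluation of the ADM mass and center of mass via the Ricci tensor*, Proc. Amer. Math. Soc. 144 (2016), 753–761.
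13. R. Schoen, S.-T. Yau, *On the proof of the positive mass conjecture in general relativity*, Comm. Math. Phys. 65 (1979), 45–76; E. Witten, *A new proof of the positive energy theorem*, ibid. 80 (1981), 381–402.
14. R. Schoen, S.-T. Yau, *Positive scalar curvature and minimal hypersurface singularities*, arXiv:1704.05490; S. Brendle, Y. Wang, *A dimension descent scheme for the positive mass theorem in arbitrary dimension*, arXiv:2604.08473.
15. H. Bray, K. Iga, *Superharmonic functions in $\mathbb R^n$ and the Penrose inequality in general relativity*, Comm. Anal. Geom. 10 (2002), 999–1016.
16. X.-N. Ma, D. Zhang, *The exterior Dirichlet problem for the homogeneous $k$-Hessian equation*, arXiv:2207.13504.
17. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
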